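# A Balanced Subdivision for Computing the Self-Intersections of a Polygon in Optimal Expected Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a polygon with $n$ edges, listed in order along its boundary, in which $k$ pairs of edges cross. Chazelle asked in 1991 whether the crossings can be computed in $O(n+k)$ time. The best known expected bounds are $O(n\log^*n+k)$ and $O(n+k\log^{(c)}n)$ for any constant $c$, and neither is linear for $k=\Theta(n)$. We answer the question with a Las Vegas algorithm that takes $O(n+k)$ expected time for every $k$. Our tool is a version, for curves that may cross, of the balanced subdivision of Oh and Ahn. As applications, we compute in $O(n+k+h\log h)$ expected time (1) the trapezoidal decomposition of $h$ polygonal chains and (2) the planarization of a geometric graph with $h$ components. In addition, we show that $O(n^{15/16}\log n)$ words of workspace suffice to report the crossings of a read-only polygon in $O(n+k)$ expected time.

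## 1 Introduction

Finding the $k$ crossings among $n$ arbitrary line segments takes $\Theta(n\log n+k)$ time [2, 8, 11]. In many applications, however, the segments are the edges of a polygon or of a connected network, and the lower bound does not apply. Chazelle [7] showed that a simple polygon can be triangulated in linear time, and that the simplicity of a polygon can be tested in linear time. He asked whether all $k$ self-intersections of a non-simple polygon can be computed in $O(n+k)$ time. Chan [6] lists the question as still open in 2026.

We work on a real RAM with random bits and the usual arithmetic on $O(\log n)$-bit integers. Our algorithms always return the correct answer, and expectations are over their own random choices. In Section 5 we also restrict the memory. There, the input is read-only, the output is a write-only stream, and an *$s$-workspace algorithm* may use $O(s)$ further words.

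### 1.1 Previous Work

For a simple polygon, linear time is achieved by Chazelle's algorithm, by its recent simplification due to Dallant and Iacono [12], and by the randomized algorithm of Amato et al. [1]. The following results are known when edges may cross. Here $\log^{(c)}$ is the logarithm iterated $c$ times, for an arbitrary constant $c$.

- **The self-intersections of polygonal chains:** Clarkson, Cole and Tarjan [10] compute the trapezoidal decomposition of $h$ chains in $O(n\log^*n+k+h\log h)$ expected time. Eppstein, Goodrich and Strash [14] achieve $O(n+k\log^{(c)}n)$ expected time for one chain. As they point out, this leaves Chazelle's question open for $k$ between $n/\log^{(c)}n$ and $n\log^*n$. Chan [6] extends their bound to $h$ chains, and gives a deterministic algorithm taking $O(n+kn^{\varepsilon}+h\log h)$ time.

- **The planarization of a geometric graph:** The planarization of a straight-line drawing is the plane graph obtained by turning each crossing into a vertex. For connected graphs, the best expected bounds are again $O(n\log^*n+k)$ and $O(n+k\log^{(c)}n)$ [14].

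- **Reporting crossings with limited workspace:** For arbitrary segments, Konagaya and Asano [18] use $O(s)$ words and roughly $O(n^2/\sqrt s+k)$ time. Elmasry and Kammer [13] use $O(s)$ bits and $O((n^2/s^{2/3})\log s+k)$ time.

### 1.2 Our Results

Our starting point is the balanced subdivision that Oh and Ahn [19] designed for time-space trade-offs in a simple polygon. They mark every $\Delta$th vertex as a *partition vertex* and cut the polygon by vertical extensions into small pieces, each bounded by a few contiguous chains. Only $O(n/\Delta)$ points are stored, since the piece containing any other vertex is implied by its position along the boundary.

They use this idea to save space, and we use it to save time. Our subdivision is built in three steps. First, we draw the vertical extensions of a random $1/\Delta$ fraction of the edges. Second, we group the resulting trapezoids into regions of size $\Delta^{O(1)}$. Third, we locate the partition vertices. We show that almost every other vertex lies in the region of the preceding partition vertex, where it can be located in $O(\log\Delta)$ time if it is ever needed. Thus we can pass from $\Delta$ to $\Delta/2$ without reading most of the input.

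This gives the following results.

- **The self-intersections of polygonal chains:** We compute the trapezoidal decomposition of $h$ chains, and the crossings in order along each edge, in $O(n+k+h\log h)$ expected time (Theorem 9). This is optimal, and the case $h=1$ answers Chazelle's question.

- **The planarization of a geometric graph:** The same bound holds for a graph with $n$ edges and $h$ components (Theorem 10).

We also show that the crossings of one polygon can be reported in $O(n+k)$ expected time with $O(n^{15/16}\log n)$ words of workspace (Theorem 14). All our algorithms are randomized. Whether the same running times can be achieved deterministically, as asked by Chan [6], remains open.

## 2 Preliminaries

Let $G$ be a straight-line drawing of a graph with edge set $E$, $|E|=n\ge2$, and no isolated vertex. It has $k$ crossings, and the underlying graph has $h$ components. Until Theorem 10, every vertex has degree at most three. As usual, we assume general position: two edges meet only at a common endpoint or at a proper crossing, and no three edges share a crossing. We also assume that all vertices and crossings have distinct $x$-coordinates, which a symbolic shear ensures [3, Chapter 6]. Let $B$ be an axis-parallel box containing $G$ in its interior. Logarithms are to base two.

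The *nodes* of $R\subseteq E$ are the endpoints and the crossings of the edges of $R$. From each node we draw an upward and a downward *extension* to the first edge of $R$ or side of $B$ that it hits. The edges and extensions cut $B$ into a set $T(R)$ of trapezoids, some of which may be triangles. This is the *trapezoidal decomposition* of $R$, and its size is linear in one plus the number of nodes.

Trapezoids are closed sets. A vertex of $G$ lies in at most five of them. Two trapezoids are *adjacent* if they share a segment of positive length. Each trapezoid is stored with its neighbors and with the edges and nodes that define its sides. Let $\Pi(R)$ be the set of *pairs* $\sigma=(\tau,\tau')$ of equal or adjacent trapezoids. The adjacency graph is planar, so $|\Pi(R)|=O(|T(R)|)$.

Let $W(\tau)$ be the set of edges of $E$ that meet $\tau$, and let $W(\sigma)=W(\tau)\cup W(\tau')$. We write $w(\cdot)=|W(\cdot)|$.

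We use two published tools.

- **Separators** [16, 17]. Given a planar graph with $M$ vertices and $r\ge1$, one can find in $O(M)$ time a set of $O(M/\sqrt r)$ vertices whose removal leaves components of at most $r$ vertices.
- **Point location** [20]. A set of $M$ interior-disjoint trapezoids can be preprocessed in $O(M\log 2M)$ time and $O(M)$ space. A query then takes $O(\log 2M)$ time and returns a trapezoid containing a given point, or reports that there is none.

**Lemma 1.** *The trapezoids of $T(R)$ that meet a curve $\gamma$ in the interior of $B$ induce a connected subgraph of the adjacency graph.*

*Proof.* The trapezoids containing one point of $\gamma$ induce a connected subgraph, since consecutive ones around the point are adjacent. Hence two or more components would split $\gamma$ into finitely many disjoint, nonempty, relatively closed sets. This is impossible because $\gamma$ is connected. ∎

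Let $L=\lceil\log n\rceil$ and $R_0=E$. For $j<L$, we obtain $R_{j+1}$ by keeping each edge of $R_j$ independently with probability $1/2$. Let $R_{L+1}=\emptyset$. We write $T_j=T(R_j)$, $\Pi_j=\Pi(R_j)$ and
$$m_j=\frac{n}{2^j}+\frac{k}{4^j}.$$
For $j\le L$ we have $m_j>1/2$ and $\mathbb E|T_j|=O(m_j)$. Also, $m_{j+1}\le m_j/2$.

The next three lemmas are versions of standard facts on random sampling [9, 10, 11]. We prove them in the form that we need.

**Lemma 2.** *For any constant $c\ge1$, any $0\le j\le L$ and any vertex $v$ of $G$,*
$$\mathbb E\sum_{\sigma\in\Pi_j}\Big(1+\frac{w(\sigma)}{2^j}\Big)^c=O(m_j),\qquad \mathbb E\sum_{\tau\in T_j,\ v\in\tau}\Big(1+\frac{w(\tau)}{2^j}\Big)^c=O(1).$$

*Proof.* Let $\tau\in T(R)$. Its top and bottom sides lie on edges of $R$ or on $\partial B$. Its left side contains exactly one node unless it lies on $\partial B$, and the same holds for its right side. An edge of $R$ meeting $\tau$ contains the top side, the bottom side or one of these two nodes. Hence $|R\cap W(\tau)|\le8$. An extension cannot pass through the top or bottom side, so whether $\tau\in T(R)$ depends only on $R\cap W(\tau)$.

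For a fixed $\sigma$, let $f_p(\sigma)$ be the probability that $\sigma\in\Pi(R)$ when $R$ contains each edge independently with probability $p$. By the above,
$$f_p(\sigma)=\sum_A p^{|A|}(1-p)^{w(\sigma)-|A|},$$
where $A$ ranges over a family of subsets of $W(\sigma)$ of size at most 16. The family does not depend on $p$. Since $1-p\le e^{-p/2}(1-p/2)$, we get
$$f_p(\sigma)\le 2^{16}e^{8}\,e^{-pw(\sigma)/2}f_{p/2}(\sigma).$$
The function $(1+y)^ce^{-y/2}$ is bounded for $y\ge0$. Therefore $(1+pw(\sigma))^cf_p(\sigma)=O(f_{p/2}(\sigma))$.

Take $p=2^{-j}$. The sum of $f_{p/2}(\sigma)$ over all $\sigma$ is the expected number of pairs at rate $p/2$, which is $O(m_j)$. The sum over all $\sigma=(\tau,\tau)$ with $v\in\tau$ is at most five. ∎

We call the edges of $R_j\setminus R_{j+1}$ *new* at level $j$. Let $x_j(\tau)$ and $x_j(\sigma)$ be the numbers of new edges in $W(\tau)$ and $W(\sigma)$. For a vertex $v$, let
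$$d_j(v)=\sum_{\tau\in T_{j+1},\ v\in\tau}(1+x_j(\tau))^2 .$$

**Lemma 3.** *For $0\le j\le L$, we have $\mathbb E\sum_{\sigma\in\Pi_{j+1}}(1+x_j(\sigma))^4=O(m_j)$, and $\mathbb E[d_j(v)^2]=O(1)$ for every vertex $v$.*

*Proof.* A binomial variable $Y$ with mean $\mu$ satisfies $\mathbb E(1+Y)^4=O((1+\mu)^4)$. Also, $d_j(v)^2\le5\sum(1+x_j(\tau))^4$, where the sum is over the trapezoids of $T_{j+1}$ containing $v$.

Let $j<L$, and condition on $R_{j+1}$. Each other edge is new independently with probability at most $2^{-j}$. So $x_j(\sigma)$ is binomial with mean at most $w(\sigma)/2^j$, and both claims follow from Lemma 2 at level $j+1$. For $j=L$, the only trapezoid is $B$, and $x_L(B)$ is binomial with mean at most one. ∎

**Lemma 4.** *Suppose that we have $T_{j+1}$ and, for each new edge, a trapezoid of $T_{j+1}$ containing one of its endpoints. Then we can compute $T_j$ in $O(m_j)$ expected time. Afterwards, given a vertex $v$ and a trapezoid of $T_{j+1}$ containing it, we can find a trapezoid of $T_j$ containing $v$ in $O(d_j(v))$ time.*

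*Proof.* We *trace* each new edge $e$: starting at the given trapezoid, we search the adjacency graph, expanding only trapezoids that meet $e$. By Lemma 1, this finds all of them. Thus every $\tau\in T_{j+1}$ obtains its list of new edges, in $O(\sum_{\sigma\in\Pi_{j+1}}x_j(\sigma))$ total time.

The *pieces* of $\tau$ are its two-dimensional intersections with trapezoids of $T_j$. An extension of $T_j$ meeting the interior of $\tau$ starts at a node in $\tau$. This node is an endpoint of a listed edge, or a crossing of a listed edge with another one or with the top or bottom of $\tau$. So $\tau$ has $O((1+x_j(\tau))^2)$ pieces, and we compute them from its list by brute force in $O((1+x_j(\tau))^4)$ time.

For each $\sigma=(\tau,\tau')\in\Pi_{j+1}$, we test each piece of $\tau$ against each piece of $\tau'$ for adjacency. Two adjacent pieces belong to the same trapezoid of $T_j$ exactly when their common segment lies on a part of an old extension that is no longer present. In that case the old extension lies on a side of $\tau$. Its surviving part ends at the first new edge that it hits, which we find in the list of $\tau$. Hence $\sigma$ is handled in $O((1+x_j(\sigma))^4)$ time.

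We glue the pieces by computing connected components, and remove repeated adjacencies. This yields $T_j$ in time linear in the number of pieces and their adjacencies. The time bound follows from Lemma 3.

Each piece keeps a pointer to its trapezoid of $T_j$. For the last claim, we scan the pieces of the given trapezoid. ∎

We call the last operation of Lemma 4 a *descent* to level $j$.

## 3 Balanced Subdivision for a Geometric Graph

For each level $0\le j\le L$, we define a subdivision $S_j$ of $B$ with parameter $\Delta=2^j$. We first describe its construction. Then we show that it is balanced, in the sense that its regions are small and yet few chains between consecutive partition vertices fail to stay within one region.

For each component of $G$, we fix a *tour*, which is a closed walk using each edge once or twice. Depth-first search gives the tours in $O(n)$ time, and a polygon is its own tour. The positions on a tour of length $\ell$ are numbered $0,\dots,\ell-1$. The tours have total length at most $2n$, and each vertex occupies at most three positions. For each vertex, we record its tour and its first position.

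### 3.1 Subdivision in Three Steps

We construct $S_L,S_{L-1},\dots$ in this order and keep all of them. The construction of $S_j$ calls a procedure $\mathrm{Locate}(v,j+1)$, given after the three steps. It returns a trapezoid of $T_{j+1}$ containing the vertex $v$, and it uses only levels that are already complete.

**The first step: Subdivision by sampled edges.** For each new edge, we call $\mathrm{Locate}(v,j+1)$ on one endpoint $v$. Then we compute $T_j$ by Lemma 4.

**The second step: Grouping the trapezoids into regions.** We apply the separator algorithm to the adjacency graph of $T_j$ with $r=\Delta^{12}$. It returns a set $X_j$ of $O(|T_j|/\Delta^6)$ *separator trapezoids*. The components that remain after their removal are the *regions*. Each has at most $\Delta^{12}$ trapezoids.

We label each trapezoid with its region, or as a separator, and build a separate point location structure for every region. This step takes $O((j+1)|T_j|)$ time. A query within one region takes $O(j+1)$ time.

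**The third step: Locating the partition vertices.** The *partition vertices* of level $j$ are the occurrences of vertices at positions divisible by $\Delta$. There are at most $h+2n/\Delta$ of them. They cut the tours into *blocks* of at most $\Delta$ edges.

With each partition vertex we store a trapezoid of $T_j$ containing it. To find it, we take a trapezoid of $T_{j+1}$ containing the vertex and perform a descent. If $j=L$, we start from $B$. If $j<L$ and the position is divisible by $2\Delta$, the starting trapezoid is already stored in $S_{j+1}$. For the remaining positions, of which there are at most $2n/\Delta$, we call $\mathrm{Locate}(v,j+1)$.

**Locating an arbitrary vertex.** The *anchor* of $v$ at level $j$ is the last partition vertex at or before the first position of $v$. It is computed from that position in constant time. The *block of $v$* is the block starting at its anchor. The procedure $\mathrm{Locate}(v,j)$ works as follows.

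1. If $j=L+1$, return $B$.
2. Let $\tau$ be the trapezoid stored with the anchor of $v$ at level $j$. If $\tau\notin X_j$, query $v$ in the region of $\tau$. If the query finds a trapezoid, return it.
3. Otherwise, call $\mathrm{Locate}(v,j+1)$, perform a descent to level $j$, and return the result.

By downward induction on $j$, the procedure always returns a trapezoid of $T_j$ containing $v$. Thus the construction is correct for every outcome of the sampling.

### 3.2 Balancedness of the Subdivision

The set $X_j$ is chosen without looking at the unsampled edges, so it might contain the trapezoids that meet the most edges. The following lemma holds however $X_j$ is chosen.

**Lemma 5.** *For $c\in\{1,2\}$ and $\Delta=2^j$, we have $\mathbb E\sum_{\tau\in X_j}w(\tau)^c=O(m_j\Delta^{c-3})$.*

*Proof.* We apply the Cauchy–Schwarz inequality to the sum and then to the expectation. By Lemma 2,
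$$\mathbb E\sum_{\tau\in X_j}w(\tau)^c\le\Big(\mathbb E|X_j|\cdot\mathbb E\sum_{\tau\in T_j}w(\tau)^{2c}\Big)^{1/2}=O\Big(\big(m_j\Delta^{-6}\cdot m_j\Delta^{2c}\big)^{1/2}\Big).\qquad∎$$

A vertex is *bad* at level $j$ if its block meets a separator trapezoid. Let $V_j$ be the set of these vertices. This set appears only in the analysis, and the algorithm never computes it.

**Lemma 6.** *If $v\notin V_j$, then $\mathrm{Locate}(v,j)$ returns in line 2. Moreover, $\mathbb E|V_j|=O(m_j/2^j)$.*

*Proof.* Suppose that the block of $v$ meets no separator trapezoid. By Lemma 1, all trapezoids meeting it belong to one region. They include the trapezoid stored with the anchor and a trapezoid containing $v$. So the query in line 2 succeeds.

Each edge occurs in at most two blocks, and each block is the block of at most $\Delta$ vertices. Thus $|V_j|\le2\Delta\sum_{\tau\in X_j}w(\tau)$. Lemma 5 with $c=1$ gives the bound. ∎

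When $\mathrm{Locate}(v,j)$ reaches line 3, it pays for one query at level $j+1$ and one descent, besides any deeper executions of line 3. The next lemma bounds this cost over all bad vertices, without assuming that badness and the cost of a descent are independent.

**Lemma 7.** *Let $F_j=\sum_{v\in V_j}(j+2+d_j(v))$. Then $\mathbb E F_j=O(m_j)$.*

*Proof.* Lemma 6 gives $(j+2)\,\mathbb E|V_j|=O(m_j)$. There are at most $2n$ vertices, so the Cauchy–Schwarz inequality and Lemma 3 give
$$\mathbb E\sum_{v\in V_j}d_j(v)\le\Big(\mathbb E|V_j|\cdot\sum_v\mathbb E[d_j(v)^2]\Big)^{1/2}=O\Big(\big(m_j\cdot n/2^j\big)^{1/2}\Big).$$
This is $O(m_j)$ because $n/2^j\le m_j$. ∎

**Theorem 8.** *Let $0\le t\le L$. Given $B$, the tours, and the lists of new edges of the levels $t,\dots,L$, we can construct $S_L,\dots,S_t$ in $O((t+1)m_t+h\log n)$ expected time.*

*Proof.* First consider the work at level $j$ outside the calls to $\mathrm{Locate}$. The first step takes $O(m_j)$ expected time by Lemma 4. The second step takes $O((j+1)m_j)$ expected time. The partition vertices do not depend on the samples, so their descents take $O(h+n/2^j)$ expected time by Lemma 3.

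A call to $\mathrm{Locate}$ is *primary* if it is made directly by the first or third step. By Lemma 6, a primary call $\mathrm{Locate}(v,j+1)$, including its recursive calls, takes time
$$O(j+1)+O\Big(\sum_{j<i\le L,\ v\in V_i}\big(i+2+d_i(v)\big)\Big).$$
At most $|R_j|+2n/2^j$ primary calls are made for level $j$. Their first terms have expected sum $O((j+1)m_j)$.

For the second terms, note that an edge is new at only one level, and a position becomes a partition vertex at only one level. Hence each vertex is the argument of at most six primary calls in the whole construction. The second terms of all primary calls therefore sum to $O(\sum_{i>t}F_i)$, whose expectation is $O(\sum_{i>t}m_i)$ by Lemma 7.

The total expected time is $O(\sum_{j=t}^L((j+1)m_j+h))$. Since $m_{j+1}\le m_j/2$, this is $O((t+1)m_t+h\log n)$. ∎

## 4 Applications

We first compare our subdivision with the closest earlier methods. Then we derive the optimal algorithms.

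### 4.1 Comparison with Other Subdivision Methods

Oh and Ahn [19] exploit the tree structure of a simple polygon's interior. By adding extensions from suitable extreme vertices and separating vertices, they bound *every* subpolygon by a constant number of chains. A curve with crossings has no such tree structure. We keep their partition vertices, replace the added extensions by a planar separator, and obtain a guarantee for *most* blocks. The coarser levels handle the exceptions.

Nested samples, refinement and location through coarser decompositions come from the algorithms of Clarkson et al. [10] and Seidel [21]. Those algorithms trace the whole input through the current decomposition in each of $\log^*n$ phases, at linear cost per phase. Amato et al. [1] avoid this cost for a simple polygon by sampling subchains and preprocessing them for ray shooting.

Applying separators to the decomposition of a sample is due to Eppstein et al. [14], and Chan [6] does the same. They trace the whole input a constant number of times and solve the resulting subproblems with the help of Chazelle's algorithm. Cabello et al. [4] also use separators to remove a $\log^*n$ factor, in a problem on Delaunay triangulations.

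In our construction, the regions are not solved as subproblems. They only make it cheap to test the guess that a vertex is near its anchor. As a result, each edge is traced once, at the level where it is new.

### 4.2 Optimal Algorithms Based on the Balanced Subdivision

**Computing the self-intersections of polygonal chains.** Since $R_0=E$, the subdivision $S_0$ contains the decomposition of the whole input.

**Theorem 9.** *Given $h$ open or closed polygonal chains in general position, with $n$ edges and $k$ crossings in total, we can compute their trapezoidal decomposition and the crossings in order along each edge in $O(n+k+h\log h)$ expected time. The same holds for a drawing of a graph with maximum degree three and $h$ components. For one polygon, the expected time is $O(n+k)$.*

*Proof.* We compute $B$, the tours and the samples in $O(n)$ expected time. Theorem 8 with $t=0$ gives $T(E)$ in $O(n+k+h\log n)$ expected time. Moreover,
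$$h\log n=h\log h+h\log(n/h)\le h\log h+n.$$

The trapezoids with bottom edge $e$ form a sequence from left to right. The one with right node $u$ is followed by the one with left node $u$. A node is named by a vertex index or by two edge indices, so radix sorting links all these sequences in $O(n+k)$ time. The nodes of the sequence that lie in the interior of $e$ are its crossings, in order. ∎

The decomposition has size $\Theta(n+k)$. Computing it takes $\Omega(h\log h)$ time in the algebraic decision tree model, by a reduction from sorting [6]. Thus the bound is optimal. For $h=1$ and $k=0$, the reduction of Fournier and Montuno [15] turns Theorem 9 into another algorithm that triangulates a simple polygon in linear expected time.

**Computing the planarization of a geometric graph.** As in [14], we assume that the edges at each vertex are given in angular order.

**Theorem 10.** *Given a straight-line drawing in general position with $n$ edges, $h$ components, $k$ crossings and arbitrary degrees, we can compute its planarization in $O(n+k+h\log h)$ expected time.*

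*Proof.* Let $\varepsilon>0$ be infinitesimal. For each vertex $v$ of degree more than three, consider the two vertical lines at distance $\varepsilon$ from $v$. We cut the edges incident to $v$ at these lines, and delete $v$ together with the parts between the lines. We join consecutive cut points on each line, whose order is known from the angular order. If both lines have cut points, we also join the two topmost ones.

The new drawing has maximum degree three and $O(n)$ edges. It has the same crossings and the same number of components. A shear by a second, much smaller infinitesimal makes the $x$-coordinates distinct. Every geometric test is the sign of a constant-degree polynomial in the infinitesimals, and so takes constant time. Theorem 9 gives the order of the crossings along each original edge, which determines the planarization. ∎

In particular, the overlay of $h$ connected plane subdivisions in general position can be computed within this bound.

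## 5 Reporting the Self-Intersections with Sublinear Workspace

In this section, $P$ is a polygon in general position stored in a read-only array, and each crossing must be written to the output exactly once. We may assume that $n$ exceeds a large constant. Let
$$t=\lceil(\log n)/16\rceil,\qquad \Delta=2^t=\Theta(n^{1/16}),\qquad s=(n\log n)/\Delta .$$

We use two methods, suited to $k\le n\Delta$ and to $k>n\Delta$, and then combine them without knowing $k$. The first follows the plan of Oh and Ahn [19] for large workspaces: it keeps the subdivision in the workspace and loads one region at a time.

### 5.1 Case of $k\le n\Delta$

Regard $P$ as a parametrized closed curve, and delete the parts that lie in trapezoids of $X_t$. We call the connected pieces of the remaining parameter set *arcs*. An edge meets a trapezoid in an interval, so there are at most $1+\sum_{\tau\in X_t}w(\tau)$ arcs. An arc is described by its two ends in $O(1)$ words. By Lemma 1, all trapezoids meeting an arc belong to one region, and we assign the arc to that region.

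A *trial* writes no output and does the following.

1. Scan $P$ to find $B$ and to draw the samples, storing only the edges of $R_t$ with their levels. Construct $S_t$ by Theorem 8. The tour is $P$ itself and need not be stored.
2. Trace the edges of $P$ through $T_t$ in order, starting from the partition vertex at position 0. Tracing one edge gives a starting trapezoid for the next. Record $w(\tau)$ for all $\tau\in T_t$, and $W(\tau)$ for all $\tau\in X_t$.
3. Sort the deleted intervals along $P$ to obtain the arcs. Build a point location structure for all of $T_t$, and query one point of each arc to find its region.

Let $C$ be a large constant. We abort the trial if it exceeds $Cn$ time or $Cs$ words. It *succeeds* if it is not aborted and
$$\max_{\tau\in T_t}w(\tau)^2\le C\Delta^3\qquad\text{and}\qquad\sum_{\tau\in X_t}w(\tau)^2\le Cn/\Delta^2.\tag{1}$$

**Lemma 11.** *If $k\le n\Delta$, a trial succeeds with probability at least $1/2$.*

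*Proof.* We have $m_t\le2n/\Delta$. Consider the trial without its time and space limits.

After the scan, step 1 takes $O(s)$ expected time by Theorem 8, and hence uses $O(s)$ expected space. Step 2 takes $O(\sum_{\sigma\in\Pi_t}(1+w(\sigma)))$ time, whose expectation is $O(\Delta m_t)=O(n)$ by Lemma 2. Steps 2 and 3 use $O(|T_t|+\sum_{\tau\in X_t}w(\tau))$ words, whose expectation is $O(n/\Delta)$ by Lemma 5. The time for step 3 is at most $O(\log n)$ times this amount. So the expected time is $O(n)$ and the expected space is $O(s)$.

Lemma 2 gives $\mathbb E\sum_{\tau\in T_t}(w(\tau)/\Delta)^{32}=O(n)=O(\Delta^{16})$. Whenever this sum is $O(\Delta^{16})$, every $\tau$ satisfies $w(\tau)^2=O(\Delta^3)$. Finally, Lemma 5 gives $\mathbb E\sum_{\tau\in X_t}w(\tau)^2=O(n/\Delta^2)$.

By Markov's inequality, each of the four requirements fails with probability at most $1/8$ when $C$ is large enough. ∎

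**Lemma 12.** *After a successful trial, we can report all crossings in $O(n+k)$ expected time using $O(s)$ words of workspace, whatever the value of $k$.*

*Proof.* For each $\tau\in X_t$, we test all pairs of edges in $W(\tau)$ and keep the crossings that lie in $\tau$. By (1), there are $O(n/\Delta^2)$ tests. We sort the results, remove repetitions and report them.

Now let $z$ be a crossing that lies in no separator trapezoid. Both passages of $P$ through $z$ lie on arcs, and these arcs are assigned to the unique region containing $z$. Conversely, a crossing of arcs lies in no separator trapezoid. It therefore remains to report the crossings among the arcs of each region.

For a region $Q$, let $G_Q$ consist of its arcs, each shortened infinitesimally at its ends. The shortening loses no crossing, and after a symbolic shear $G_Q$ is in general position. Suppose that $G_Q$ has $h_Q$ chains, $n_Q$ edges and $k_Q$ crossings. By (1), $\sum_Qh_Q=O(n/\Delta^2)$. Each arc has at most two partial edges, so $\sum_Qn_Q=O(n)$. Also, $\sum_Qk_Q\le k$.

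Since $Q$ has at most $\Delta^{12}$ trapezoids, (1) gives
$$n_Q+k_Q\le2h_Q+\sum_{\tau\in Q}\big(w(\tau)+w(\tau)^2\big)=O(n/\Delta^2+\Delta^{15})=O(n/\Delta).$$

We copy $G_Q$ into the workspace and apply Theorem 9 with fresh random bits. Its expected time is $O(n_Q+k_Q+h_Q\log n)$, which is $O(s)$. We restart the run whenever it exceeds a large constant times $s$ steps, and we write output only after a run finishes. Thus the workspace is always $O(s)$. Each run finishes with probability at least $1/2$, so restarting increases the expected time by at most a constant factor. Summing over the regions gives $O(n+k)$. ∎

### 5.2 Case of $k>n\Delta$

Here we can ignore the connectivity of $P$. We use Balaban's algorithm [2], which reports the $K$ crossings of $N$ segments in $O(N\log N+K)$ time and $O(N)$ space. We run it on pairs of groups of edges. A universal hash function [5] ensures that few crossings are found repeatedly.

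**Lemma 13.** *We can report all crossings in $O(n\Delta+k)$ expected time using $O(s)$ words of workspace.*

*Proof.* By trial division, find a prime $g$ with $n/s\le g\le4n/s$. Write each edge index $i$ in base $g$, with digits $i_0,\dots,i_b$ starting from the least significant. Since $g=n^{\Omega(1)}$, we have $b=O(1)$. Choose $a_1,\dots,a_b$ independently and uniformly modulo $g$, and put edge $i$ in group
$$(i_0+a_1i_1+\dots+a_bi_b)\bmod g .$$

For each choice of the higher digits, a group has at most one member, which is computable in constant time. So a group has $O(n/g)=O(s)$ edges and can be listed in $O(n/g)$ time. Two distinct edges share a group with probability at most $1/g$.

We run Balaban's algorithm on each group and report all crossings found. We then run it on the union of each two groups and report only the crossings between different groups. Each crossing is reported once.

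A crossing is found $g$ times if its edges share a group, and once otherwise. Hence it is found at most twice in expectation. The expected time is $O(g^2(n/g)\log n+k)=O(n\Delta+k)$. ∎

Combining the two methods gives the main result of this section.

**Theorem 14.** *Given a polygon in general position with $n$ edges in read-only memory, we can report its $k$ crossings without repetition in $O(n+k)$ expected time using $O(n^{15/16}\log n)$ words of workspace.*

*Proof.* We perform up to $\Delta$ independent trials, reusing the workspace. At the first success, we apply Lemma 12. If all trials fail, we apply Lemma 13.

If $k\le n\Delta$, the expected number of trials is at most two by Lemma 11. Lemma 13 is used with probability at most $2^{-\Delta}$, so it contributes $O(2^{-\Delta}(n\Delta+k))=O(n)$ expected time.

If $k>n\Delta$, all trials together take $O(n\Delta)=O(k)$ time, and either continuation takes $O(k)$ expected time. ∎

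## 6 Conclusion

We gave a balanced subdivision for polygonal curves that may cross. Its level with parameter $\Delta$ is built from a sample of the edges and from every $\Delta$th vertex. The other vertices are located only on demand, usually within one small region. This yields the optimal expected time $O(n+k)$ for Chazelle's problem, and the crossings can be reported in that time even with polynomially sublinear workspace.

Two questions remain. The first is whether $O(n+k)$ time can be achieved deterministically. Our construction relies on a sample to represent edges that it has not read, so it does not derandomize directly. The second is whether $O(n^\varepsilon)$ words of workspace suffice in Theorem 14 for every $\varepsilon>0$. We did not try to optimize the exponent $15/16$.

## References

1. N. M. Amato, M. T. Goodrich, and E. A. Ramos. A randomized algorithm for triangulating a simple polygon in linear time. *Discrete Comput. Geom.* 26, 2001.
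2. I. J. Balaban. An optimal algorithm for finding segments intersections. *Proc. SoCG*, 1995.
3. M. de Berg, O. Cheong, M. van Kreveld, and M. Overmars. *Computational Geometry: Algorithms and Applications*. Springer, 3rd edition, 2008.
4. S. Cabello, T. M. Chan, and P. Giannopoulos. Delaunay triangulations with predictions. arXiv:2601.08106, 2026.
5. J. L. Carter and M. N. Wegman. Universal classes of hash functions. *J. Comput. Syst. Sci.* 18, 1979.
6. T. M. Chan. Triangulating a polygon with holes in optimal (deterministic) time. arXiv:2603.21617, 2026.
7. B. Chazelle. Triangulating a simple polygon in linear time. *Discrete Comput. Geom.* 6, 1991.
8. B. Chazelle and H. Edelsbrunner. An optimal algorithm for intersecting line segments in the plane. *J. ACM* 39, 1992.
9. B. Chazelle and J. Friedman. A deterministic view of random sampling and its use in geometry. *Combinatorica* 10, 1990.
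10. K. L. Clarkson, R. Cole, and R. E. Tarjan. Randomized parallel algorithms for trapezoidal diagrams. *Int. J. Comput. Geom. Appl.* 2, 1992.
11. K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.
12. J. Dallant and J. Iacono. Simple linear-time polygon triangulation. arXiv:2612.04591, 2026.
13. A. Elmasry and F. Kammer. Space-efficient plane-sweep algorithms. *Proc. ISAAC*, 2016.
14. D. Eppstein, M. T. Goodrich, and D. Strash. Linear-time algorithms for geometric graphs with sublinearly many edge crossings. *SIAM J. Comput.* 39, 2010.
15. A. Fournier and D. Y. Montuno. Triangulating simple polygons and equivalent problems. *ACM Trans. Graph.* 3, 1984.
16. M. T. Goodrich. Planar separators and parallel polygon triangulation. *J. Comput. Syst. Sci.* 51, 1995.
17. P. N. Klein, S. Mozes, and C. Sommer. Structured recursive separator decompositions for planar graphs in linear time. *Proc. STOC*, 2013.
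18. M. Konagaya and T. Asano. Reporting all segment intersections using an arbitrary sized work space. *IEICE Trans. Fundamentals* E96-A(6), 2013.
19. E. Oh and H.-K. Ahn. A new balanced subdivision of a simple polygon for time-space trade-off algorithms. arXiv:1709.09932, 2017.
20. N. Sarnak and R. E. Tarjan. Planar point location using persistent search trees. *Commun. ACM* 29, 1986.
21. R. Seidel. A simple and fast incremental randomized algorithm for computing trapezoidal decompositions and for triangulating polygons. *Comput. Geom.* 1, 1991.
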